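\documentclass{amsart}
\usepackage{palatino}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{mathrsfs}
\renewcommand{\mathcal}{\mathscr}
\usepackage[hmargin=3cm, vmargin=3.1cm]{geometry}
\usepackage[breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}

\newcommand\pr{\noindent\textit{Proof} : }
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Ext{\operatorname{Ext}}
\renewcommand\P{\mathbb{P}}
\renewcommand\O{\mathcal{O}}
\newcommand\I{\mathcal{I}}

\begin{document}
\title{Ulrich bundles on abelian surfaces from a single point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain a rank $2$ Ulrich bundle on every polarized abelian surface from one point of an
isogenous, principally polarized surface.
\end{abstract}
\maketitle
\bigskip

We work over an algebraically closed field $k$ of any characteristic, and call a sheaf
\emph{acyclic} if all its cohomology groups, including $H^0$, are zero. Given a $d$-dimensional
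projective variety $X$ with an ample line bundle $\O_X(1)$, for instance that of an embedding
$X\subset\P^N$, one says that a vector bundle $E$ is \emph{Ulrich} when its twists
$E(-1),\ldots ,E(-d)$ are acyclic.

The existence problem for these bundles, raised in \cite{ES}, has a negative answer for some surfaces
\cite{A}. For abelian surfaces in $\P^N$ it was solved, in rank $2$, by Beauville \cite{B1}. His proof,
and its shorter form in \cite[Proposition 6]{B2}, take $h^0(\O_X(1))$ general points on a smooth
hyperplane section; they use linear series on that curve to check the Cayley-Bacharach condition, which
yields a bundle, and again to compute the cohomology of this bundle. We observe here that after an
isogeny one point is enough, and the only thing to check is on which translates of the theta divisor it
lies. Bertini's theorem, the linear series and the Cayley-Bacharach criterion are then no longer needed,
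nor is very ampleness:

\begin{thm*}
For every ample line bundle $\O_X(1)$ on an abelian surface $X$, there is an Ulrich bundle of rank $2$
and determinant $\O_X(3)$.
\end{thm*}

\pr We use two classical properties of isogenies (short proofs are recalled in the Remark below):

\smallskip
$a)$ There are an isogeny $\pi :X\rightarrow Y$ and an ample effective divisor $\Theta$ on $Y$ with
$h^0(\O_Y(\Theta ))=1$ and $\pi ^*\O_Y(\Theta )\cong\O_X(1)$ \cite[\S 23]{M}.

$b)$ The bundle $\pi _*\O_X$ is a successive extension of line bundles in $\Pic^{\mathrm{o}}(Y)$.

\smallskip
\noindent Choose the origins of $X$ and $Y$ so that $0\in\Theta$. For $y\in Y$, write
$\Theta _y=\Theta +y$ and $P_y=\O_Y(\Theta _y-\Theta )$. Recall that $y\mapsto P_y$ is a group
isomorphism of $Y$ onto $\Pic^{\mathrm{o}}(Y)$, that $P_y$ is acyclic for $y\neq 0$, and that
$\O_Y(\Theta _y)$ has no higher cohomology \cite[\S 8, \S 16]{M}. Let $P_{b_1},\ldots ,P_{b_n}$ be the
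line bundles which appear in $b)$.

Take any point $a\in Y$ outside $\Theta _{b_1}\cup\ldots \cup\Theta _{b_n}$, and let $\I$ be the ideal
sheaf of the point $2a$. The cohomology of $\I(\Theta _y)$ consists of the kernel and cokernel of the
evaluation map $H^0(\O_Y(\Theta _y))\rightarrow k$ at $2a$, a map between two lines. So $\I(\Theta _y)$
is acyclic if $2a\notin\Theta _y$, whereas $H^1(\I(\Theta _{2a}))\neq 0$. The latter space is Serre dual
to $\Ext^1(\I(\Theta _a),P_{-a})$, so there is a non-split extension
\[0\rightarrow P_{-a}\longrightarrow F\longrightarrow \I(\Theta _a)\rightarrow 0\ .\]
The locally split extensions are classified by $H^1(\O_Y(-\Theta _{2a}))=0$, so ours remains non-split
over the local ring $(R,\mathfrak{m})$ of $Y$ at $2a$. But $\Ext^1_R(\mathfrak{m},R)\cong k$ is spanned
by the Koszul sequence $0\rightarrow R\rightarrow R^2\rightarrow \mathfrak{m}\rightarrow 0$. Thus $F$ is
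locally free of rank $2$, with determinant $\O_Y(\Theta )$.

Since $a\notin\Theta _{b_i}$, we have $a\neq b_i$ and $2a\notin \Theta _{a+b_i}$. Hence $P_{b_i-a}$ and
$\I(\Theta _{a+b_i})$ are acyclic, and so is their extension $F\otimes P_{b_i}$. Setting $E=\pi ^*F$, we
get from $b)$
\[H^*(X,E)=H^*(Y,F\otimes \pi _*\O_X)=0\ .\]
Finally $\det E\cong\O_X(1)$, so $E(-1)\cong E^*$ is acyclic too, by Serre duality. The bundle $E(1)$
has the required properties.\qed

\bigskip
\noindent\emph{Remark}$.-$ Both $a)$ and $b)$ come down to the existence of eigenvectors, even when the
isogeny is inseparable.

For $a)$, put $L=\O_X(1)$. The group scheme $K(L)$ of translations preserving $L$ has order $h^0(L)^2$
\cite[\S 16]{M} and acts on the projective space $|L|$. If $h^0(L)>1$, it has a nonzero point or a
nonzero tangent vector at $0$. On a projective space every automorphism has a fixed point and every
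vector field has a zero, so some $D\in|L|$ is stable under a nontrivial subgroup scheme $G\subset K(L)$.
Then $D$ descends to an ample divisor on $X/G$, with $h^0$ divided by the order of $G$, and we conclude
by induction.

For $b)$, view $\pi$ as a torsor under its kernel $K$; then $\pi _*\O_X$ is the bundle associated to
the regular representation of $K$. The group algebra $\O(K)^*$ is commutative, so this representation is
a successive extension of characters. The associated line bundles have finite order, and therefore lie
in $\Pic^{\mathrm{o}}(Y)$ \cite[\S 8]{M}.

\bigskip
{\small The extension defining $F$ is the one-point case of Serre's construction. The idea of killing
the cohomology of such an extension by a twist in $\Pic^{\mathrm{o}}$ is due to Beauville \cite{B1}, as
is the final duality step \cite[Lemma 1]{B2}. Rank $2$ bundles with $c_1=\Theta$ and $c_2=1$ are
classical, see \cite{U} and \cite{Mu}. For complex abelian surfaces whose N\'eron-Severi group is
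generated by the polarization, Mondal \cite{Mo} extends Beauville's construction to the ample case; this
includes the one-point extension for a principal polarization. The contribution of this note is the
reduction of every polarization to that one-point extension.\par}

\end{document}
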